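# Kriging with estimated smoothness: efficiency and exact simultaneous bands on scattered designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In practice one fits a covariance by maximum likelihood and then kriges as if the fit were true. We justify this procedure for noiseless data on a fixed domain, in every dimension, with unknown smoothness, variance, range and anisotropy. The plug-in predictor is asymptotically as accurate as the predictor that knows the covariance. Its reported variances are asymptotically correct, and its simultaneous bands have asymptotically exact coverage. The model only has to contain the leading spectral tail of the truth. For the planar isotropic Matérn model, efficiency holds on all dense designs whose points are at least $\exp(-n^{1/2-\delta})$ apart, while at separation $\exp(-n^{1/2+\delta})$ there are designs on which no method is uniformly efficient. For isotropic models the smoothness estimator is consistent on every design.

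## 1. The problem and earlier work

Is kriging with an estimated covariance as good as kriging with the true one, and can its error statements be trusted? This is a central question of fixed-domain asymptotics [S99, Ch. 6]. Two things make it hard. Some parameters cannot be estimated consistently [Z]. Moreover, any error in the smoothness $\nu$, however small, makes the fitted law of the field singular with respect to the true law.

The best previous results known to me are the following.

**Fixed misspecified covariance.** Stein [S93] proved asymptotic efficiency when the ratio of the two spectral densities tends to a positive constant. Kirchner and Bolin [KB] gave necessary and sufficient conditions. In the Matérn family these results require the exact value of $\nu$.

**Uniform error.** Wang, Tuo and Wu [WTW] bounded the maximal error, up to unspecified constants, for kernels no smoother than the truth. Their motivation was simultaneous confidence bands. Their theorem for estimated kernels assumes that the parameter derivatives of the log spectral density are bounded, which fails for $\nu$. Tuo and Wang [TW] treated fixed smoother kernels, with a loss depending on the mesh ratio.

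**Plug-in prediction.** Putter and Young [PY] gave a sufficient condition in terms of contiguity and checked it in particular models. Kaufman and Shaby [KS] and Li [L] treat the Matérn model with known $\nu$. With $\nu$ estimated, Petit [P] obtained the oracle integrated error for a periodized model on equally spaced points of the circle.

**Likelihood estimation of smoothness.** Korte-Stapff, Karvonen and Moulines [KKM] proved consistency for quasi-uniform designs on closed manifolds, and suggested that any sequence of sites should suffice. Simas and Wallin [SW] proved asymptotic normality on regular grids. Qaqish, Banerjee and Li [QBL] proved it for models with a positive nugget and designs that fill a cube. These results concern the parameters. The last two give limit laws, which I do not pursue.

To my knowledge, efficiency with estimated smoothness was not known for any non-periodic model, and exact coverage of plug-in simultaneous bands was not known. This paper proves both for scattered designs, and determines how irregular the design may be.

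## 2. Results

Let $\Omega\subset\mathbb R^d$ be compact and convex with nonempty interior. Let $Z$ be a centred stationary Gaussian field with covariance $\int e^{i\omega\cdot x}f(\omega)\,d\omega$. We observe $Y=Z|_X$, where $X\subset\Omega$ is a deterministic set of $n\ge2$ points. Put
$$h=\sup_{x\in\Omega}\operatorname{dist}(x,X),\qquad T=\log(1/q),$$
where $q$ is any number with $0<q\le\min(h,1/3)$ such that distinct points of $X$ are at least $q$ apart.

### The model

Write $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$. Fix $d/2<s_-\le s_+$, $\beta>0$ and $M$. Let $\mathcal F$ be the class of even densities of the form
$$\log f(\omega)=b(\omega/|\omega|)-2s\log\langle\omega\rangle+r(\omega),\qquad s\in[s_-,s_+],\quad |b|\le M,\quad |r|\le M\langle\omega\rangle^{-\beta}.$$
The smoothness is $\nu=s-d/2$. We call $(s,b)$ the *leading tail*.

The fitted model is $f_\theta=e^af_\vartheta$, with $\theta=(a,\vartheta)\in\mathbb R\times\Theta$. Here $\Theta$ is a compact subset of a Euclidean space, each $f_\vartheta$ lies in $\mathcal F$, and

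- **(M1)** $|s_\vartheta-s_{\vartheta'}|+\|b_\vartheta-b_{\vartheta'}\|_\infty+\|r_\vartheta-r_{\vartheta'}\|_\infty\le M|\vartheta-\vartheta'|$;
- **(M2)** $\operatorname{Lip}(b_\vartheta-b_{\vartheta'})\le M\big(|s_\vartheta-s_{\vartheta'}|+\operatorname{osc}(b_\vartheta-b_{\vartheta'})\big)$ on the unit sphere.

Write $s_\theta=s_\vartheta$ and $b_\theta=a+b_\vartheta$. The model is *isotropic* if every $b_\vartheta$ is constant. Let $\hat\theta$ be any measurable maximizer of the Gaussian likelihood, and $\hat\nu=s_{\hat\theta}-d/2$.

**Assumption on the truth.** We assume that $f\in\mathcal F$ and that its leading tail $(s,b)$ equals that of some $f_{\theta_0}$. The density $f$ itself need not belong to the model.

**Example.** The Matérn family $f_\vartheta=(\phi^2+\omega^TA\omega)^{-s}$ qualifies, for $(s,\phi,A)$ in a compact set with $s>d/2$, $\phi>0$ and $A$ positive definite. Here $\beta=2$ and $b(u)=-s\log u^TAu$. To check (M2), let $c_0$ be the minimum of $u^TAu/u^TA'u$. Then $\|A-c_0A'\|$, and hence the Lipschitz constant of this ratio, is at most a constant times its oscillation.

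When a Matérn model is fitted, the truth may for instance be a powered exponential covariance with exponent below 2, or a sum of isotropic Matérn covariances, with a suitable $\beta$.

### Rates

Let $N=n$ for isotropic models and $N=h^{-d}$ otherwise. Let $\tau=\log n$ if $f=f_{\theta_0}$, and $\tau=\log n+\sum_{k\le n}k^{-2\beta/d}$ otherwise. Put
$$\varepsilon=\sqrt{\tau/N}+N^{-\beta/d},\qquad \Delta=\varepsilon T+h^\gamma,\qquad\gamma=\tfrac14\min(\beta,1).$$
Fix $K\ge1$. Constants $c,C>0$ depend only on $\Omega,\Theta,s_\pm,\beta,M,K$, and never on the design or on $f$.

**Theorem 1 (estimation).** If $\varepsilon\le c$, there is a $Y$-measurable event $\mathcal A$ with $P(\mathcal A)\ge1-n^{-K}$ on which
$$|\hat\nu-\nu|\le C\varepsilon,\qquad\|b_{\hat\theta}-b\|_\infty\le C\varepsilon T.\tag{1}$$

For isotropic models $\varepsilon$ does not depend on the positions of the points. Thus $\hat\nu\to\nu$ almost surely along **every** bounded sequence of distinct sites. This confirms, for stationary Gaussian fields on $\mathbb R^d$, the suggestion in [KKM]. For the correctly specified isotropic Matérn model with $d\le4$, the rate is $\sqrt{\log n/n}$ on every design.

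For a finite signed measure $\ell$ on $\Omega$, write $Z(\ell)=\int Z\,d\ell$. Let $\hat Z(\ell)=E[Z(\ell)\mid Y]$ be the oracle predictor and $\sigma^2(\ell)$ its mean squared error. Let $\hat Z_\theta$ and $\sigma_\theta^2$ be the same objects computed from $f_\theta$. We write $x$ for $\ell=\delta_x$.

Let $Q_\theta(p)$ be the $p$-quantile of $\sup_\Omega|Z-\hat Z_\theta|$ when $Z$ has spectral density $f_\theta$. Thus $\hat Z_{\hat\theta}\pm Q_{\hat\theta}(p)$ is the band obtained by conditional simulation from the fitted model.

**Theorem 2 (main theorem).** Suppose $\Delta\le c$.

(a) *Efficiency.* For every finite signed measure $\ell$ on $\Omega$,
$$E\big[(Z(\ell)-\hat Z_{\hat\theta}(\ell))^2\,\big|\,\mathcal A\big]\le\big(1+C\Delta^2\log(1/\Delta)\big)\,\sigma^2(\ell).$$

(b) *Correct variances.* On $\mathcal A$, we have $|\sigma_{\hat\theta}(x)/\sigma(x)-1|\le C\Delta$ for all $x\in\Omega$ with $\operatorname{dist}(x,X)\ge q$.

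(c) *Exact simultaneous bands.*
$$E\sup_{0<p<1}\Big|P\Big(\sup_\Omega|Z-\hat Z_{\hat\theta}|\le Q_{\hat\theta}(p)\,\Big|\,Y\Big)-p\Big|\le C\Delta^{1/3}\sqrt{\log(1/h)}+n^{-K}.$$

**Corollary 3.** Suppose $h\le C_1(\log n/n)^{1/d}$ and $q\ge n^{-C_1}$. Then all error terms in Theorem 2 decay polynomially in $n$. For large $n$, with constants depending also on $C_1$,
$$E\int_\Omega(Z-\hat Z_{\hat\theta})^2dx\le\Big(1+C(\log n)^Cn^{-\min(1,2\beta/d)}\Big)\int_\Omega\sigma^2(x)\,dx.$$

The corollary covers quasi-uniform designs. It also covers, almost surely for large $n$, i.i.d. designs that are independent of $Z$ and have a density bounded above and below.

Theorem 2 allows far more irregular designs. For the correctly specified isotropic Matérn model with $d\le4$, the errors in (a) and (b) vanish as soon as
$$h\to0\quad\text{and}\quad\log(1/q)=o\big(\sqrt{n/\log n}\big).\tag{2}$$
For (c) it suffices that $h\to0$ and $\log(1/q)=o(\sqrt n/\log^2n)$. The exponent $1/2$ cannot be improved by any method.

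**Theorem 4 (sharpness).** Let $\Omega=[-1,1]^2$ and $T_n/(\sqrt n\log n)\to\infty$. Let $P_0,P_1$ be the laws with spectral densities $\langle\omega\rangle^{-2\nu_i-2}$, where $\nu_0=3/2$ and $\nu_1=3/2+1/T_n$. For infinitely many $n$ there are a design with $h\le Cn^{-1/2}$ and separation at least $e^{-T_n}$, and a point $x$ with $\operatorname{dist}(x,X)\ge cn^{-1/2}$, such that every predictor $\psi$ satisfies
$$\max_{i=0,1}P_i\big(|\psi(Y)-\hat Z_i(x)|\ge c\,\sigma_i(x)\big)\ge c.$$
Here $\hat Z_i,\sigma_i$ are the oracle quantities under $P_i$. In particular, the mean squared error of $\psi$ is at least $(1+c^3)\sigma_i^2(x)$ for one of the two laws.

**Scope.** The mean is known, there is no nugget, and the design is not chosen adaptively. I do not claim that the logarithmic factors or the exponent $\gamma$ are optimal.

**Plan.** The likelihood forces the fitted and true covariance matrices to be close. Every design supports many linear combinations of the data in two separated frequency ranges, so this closeness determines the leading tail. Kriging errors carry little low-frequency energy, so the rest of the spectrum does not matter.

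## 3. Fourier estimates

For a measure or distribution $y$, put $\hat y(\omega)=\int e^{i\omega\cdot x}y(dx)$ and
$$\|y\|_f^2=\int|\hat y|^2f,\qquad\|y\|_{-t}^2=\int|\hat y|^2\langle\omega\rangle^{-2t}.$$
For real $y$ we have $\|y\|_f^2=\operatorname{Var}Z(y)$. Also $\|y\|_f\asymp\|y\|_{-s}$, which is, up to a constant, the norm dual to the Sobolev space $H^s$. We abbreviate $\|\cdot\|_{f_\theta}$ to $\|\cdot\|_\theta$.

Let $V$ be the $n$-dimensional space of complex measures on $X$. Fix $\alpha=\frac12\min(1,s_--d/2)$ and an integer $m\ge s_++\beta+1$.

**Lemma 5.** The following hold uniformly for $s_--\alpha\le t\le t'\le m$.

(a) Let $y$ have weights $y_j$ on a finite $\rho$-separated set, where $\rho\le1$. Let $R=R_0/\rho$, with $R_0$ a large constant. Then
$$\int_{|\omega|\le R}|\hat y|^2\ge c\rho^{-d}\sum|y_j|^2,\qquad\int_{|\omega|>R}|\hat y|^2\langle\omega\rangle^{-2t}\le C\rho^{2t}\int_{|\omega|\le R}|\hat y|^2.\tag{3}$$
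If $t\ge s_-$, then
$$\int(1+\rho\langle\omega\rangle)^{2\alpha}|\hat y|^2\langle\omega\rangle^{-2t}\le C\|y\|_{-t}^2.\tag{4}$$

(b) Suppose $X$ is covered by $J$ balls of radius $\rho\le1$. Then $V$ has a subspace of codimension at most $CJ$, independent of $t,t'$, on which $\|y\|_{-t'}\le C\rho^{t'-t}\|y\|_{-t}$.

(c) If $h\le c$, there is a linear map $\psi\mapsto y_\psi$ from $L^2(\Omega)$ to $V$, independent of $t$, with $\|\psi-y_\psi\|_{-t}\le Ch^t\|\psi\|_2$.

*Proof.* (a) This is Ingham's argument. For a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$,
$$\int\chi\Big(\frac{\omega-\omega_0}R\Big)|\hat y|^2d\omega=R^d\sum_{j,k}y_j\bar y_ke^{i\omega_0\cdot(x_j-x_k)}\hat\chi(R(x_j-x_k)).$$
The absolute off-diagonal row sums of $\hat\chi(R(x_j-x_k))$ are $O(R_0^{-d-1})$, so the diagonal dominates. Take $\chi$ below, and then above, the indicator of the unit ball. It follows that the integral of $|\hat y|^2$ over any ball of radius $R$ is comparable to $\rho^{-d}\sum|y_j|^2$.

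Summing over a lattice of such balls, and using $2t\ge2(s_--\alpha)>d$, gives (3). For (4), split at $|\omega|=R$ and apply (3) with $t-\alpha$ in place of $t$.

(b) Take a multiresolution analysis with compactly supported $C^{m+1}$ scaling functions. Let $\Pi$ be the projection at a dyadic scale comparable to $\rho$. The wavelet characterization of Sobolev spaces [Me] gives $\|u-\Pi u\|_{H^t}\le C\rho^{t'-t}\|u\|_{H^{t'}}$, with uniform constants by interpolation. At most $CJ$ scaling functions at this scale have support meeting $X$. If $y$ annihilates them, then $y(u)=y(u-\Pi u)$, and the claim follows by duality.

(c) Let $X'$ be a maximal $h$-separated subset of $X$. Its fill distance is at most $2h$. The sampling inequality of [NWW] states that $\|u\|_{L^2(\Omega)}\le Ch^m\|u\|_{H^m}$ whenever $u$ vanishes on $X'$.

Let $y_\psi$ be the $\|\cdot\|_{-m}$-orthogonal projection of $\psi$ onto the measures on $X'$. The function $u\in H^m$ representing $\psi-y_\psi$ vanishes on $X'$. Hence
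$$\|\psi-y_\psi\|_{-m}^2=\int\psi u\le Ch^m\|\psi\|_2\|\psi-y_\psi\|_{-m}.$$
This proves the case $t=m$. It also gives the required bound on the region $|\omega|\le R_0/h$ for every $0\le t\le m$. In particular $\int_{|\omega|\le R_0/h}|\hat y_\psi|^2\le C\|\psi\|_2^2$. On the complementary region, bound $\hat\psi$ directly and $\hat y_\psi$ by (3). ∎

For $y\ne0$, let $\pi_{y,f}$ be the probability measure $|\hat y|^2f\,d\omega/\|y\|_f^2$. Apply (b) to a cover of $\Omega$ by balls of radius $Ck^{-1/d}$. For each $k\ge1$ this gives a subspace $V_k\subset V$ of codimension less than $k$ such that
$$\int\langle\omega\rangle^{-\beta}d\pi_{y,f'}\le Ck^{-\beta/d}\qquad(0\ne y\in V_k,\ f'\in\mathcal F).\tag{5}$$
For bounded $k$ we simply take $V_k=V$.

## 4. Proof of Theorem 1

Let $\Sigma$ and $\Sigma_\theta$ be the covariance matrices of $Y$ under $f$ and $f_\theta$. Write $p_\Sigma$ for the centred Gaussian density. If $e^{\lambda_i}$ are the eigenvalues of $\Sigma_2^{-1}\Sigma_1$, define
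$$\mathsf d(\Sigma_1,\Sigma_2)=\max_i|\lambda_i|,\qquad B(\Sigma_1,\Sigma_2)=-\log\int\sqrt{p_{\Sigma_1}p_{\Sigma_2}}=\tfrac12\sum_i\log\cosh(\lambda_i/2).$$
Both are symmetric, $\mathsf d$ is a metric, and $\mathsf d\le4B+2$.

### 4.1 The fitted matrix is close to the true one

**Proposition 6.** For every design, the event $\mathcal A=\{B(\Sigma_{\hat\theta},\Sigma)\le C\tau\}$ has probability at least $1-n^{-K}$.

We use bracketing, as in [WS]. The obstacle is that $s\mapsto\Sigma_\theta$ has no Lipschitz constant in $\mathsf d$ that is uniform over designs. We therefore use a log-determinant as the coordinate.

*Proof.* Let $G_s$ be the covariance matrix for the density $\langle\omega\rangle^{-2s}$, and put $u(s)=-\log\det G_s$. For $s_1\le s_2$, the eigenvalues of $G_{s_1}^{-1}G_{s_2}$ lie in $(0,1]$ and have product $e^{u(s_1)-u(s_2)}$. Therefore
$$0\preceq G_{s_1}-G_{s_2}\preceq(u(s_2)-u(s_1))\,G_{s_1}.$$
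The difference of the two densities is nonnegative. So this inequality persists, with an extra factor $e^{4M}$, if both densities are multiplied by a weight with values in $[e^{-2M},e^{2M}]$. Together with (M1) this gives
$$\mathsf d(\Sigma_\theta,\Sigma_{\theta'})\le C\big(|a-a'|+|\vartheta-\vartheta'|+|u(s_\theta)-u(s_{\theta'})|\big)$$
whenever the last term is at most $c$.

Let $t\ge1$, and consider the shell $\{\theta:t<B(\Sigma_\theta,\Sigma)\le2t\}$. On it, $\mathsf d(\Sigma_\theta,\Sigma)\le10t$. Comparing diagonal entries gives $|a|\le Ct$. Comparing determinants then gives $|u(s_\theta)-u(s)|\le Cnt$. Hence the shell splits into at most $(Cnt)^C$ pieces of $\mathsf d$-diameter at most $1/n$.

Choose $\theta_j$ in the $j$th piece and put $\Sigma_j'=e^{1/n}\Sigma_{\theta_j}$. Then $p_{\Sigma_\theta}\le e\,p_{\Sigma_j'}$ throughout that piece, and $B(\Sigma_j',\Sigma)\ge t-1/4$. Markov's inequality for $(p_{\Sigma_j'}/p_\Sigma)^{1/2}$ shows that
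$$P\big(p_{\Sigma_\theta}(Y)\ge e^{-t}p_\Sigma(Y)\text{ for some }\theta\text{ in the shell}\big)\le(Cnt)^Ce^{1-t/2}.$$
Sum over $t=2^it_0$, $i\ge0$, where $t_0$ is a large multiple of $\tau$. With probability at least $1-n^{-K}/2$, every $\theta$ with $B(\Sigma_\theta,\Sigma)>t_0$ then has $p_{\Sigma_\theta}(Y)<e^{-t_0}p_\Sigma(Y)$.

It remains to show that $p_{\Sigma_{\theta_0}}(Y)\ge e^{-t_0}p_\Sigma(Y)$ with the same probability. This is trivial if $f=f_{\theta_0}$.

Otherwise, $f_{\theta_0}/f$ is bounded above and below, and $|f_{\theta_0}/f-1|\le C\langle\omega\rangle^{-\beta}$. By (5) and the min–max principle, the log-eigenvalues of $\Sigma^{-1}\Sigma_{\theta_0}$ satisfy $|\lambda_i|\le C$ and $\sum\lambda_i^2\le C\sum_{k\le n}k^{-2\beta/d}$. Now
$$\log\frac{p_\Sigma(Y)}{p_{\Sigma_{\theta_0}}(Y)}=\tfrac12\sum_i\big(\lambda_i+(e^{-\lambda_i}-1)\xi_i^2\big)$$
with independent standard normal $\xi_i$. Its moment generating function at a small fixed positive argument is at most $\exp(C\sum\lambda_i^2)$. Markov's inequality finishes the proof. ∎

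### 4.2 Close matrices have close leading tails

We show that $B(\Sigma_\theta,\Sigma)\le C\tau$ implies (1) for $\theta$. Let $f_1,f_2$ be $f_\theta,f$ in either order. Then
$$\log(f_1/f_2)=\tilde b(\omega/|\omega|)+\kappa\log\langle\omega\rangle+O(\langle\omega\rangle^{-\beta}),\qquad\tilde b=b_1-b_2,\quad\kappa=2(s_2-s_1).$$

Every subspace of $V$ of dimension $k\ge C\tau$ contains a nonzero $y$ with
$$\int\log(f_1/f_2)\,d\pi_{y,f_2}\le\log\frac{\|y\|_{f_1}^2}{\|y\|_{f_2}^2}\le C\sqrt{\tau/k}.\tag{6}$$
The first inequality is Jensen's. If the second failed throughout the subspace, min–max would give $k$ log-eigenvalues above $C\sqrt{\tau/k}$, contradicting the bound on $B$.

**Isotropic models.** Choose the labels so that $\kappa\ge0$. Order $X$ so that each point is as far as possible from its predecessors. (This maximin ordering is familiar from [SSO].) Let $\rho_i$ be the distance from $x_i$ to its predecessors.

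The $\rho_i$ are nonincreasing. The first $i$ points are $\rho_i$-separated, and the closed $\rho_i$-balls around them cover $X$. Comparing volumes gives
$$q\le\rho_i\le Ci^{-1/d},\qquad k\le j(3\rho_j/\rho_k)^d\quad(j<k).\tag{7}$$

Take $k=\lfloor c_1n\rfloor$ with $c_1$ small. Lemma 5(b), with $t'=t+1$, and Jensen's inequality give a subspace of dimension at least $3n/4$ on which
$$\int\log\langle\omega\rangle\,d\pi_{y,f_2}\ge\log(1/\rho_k)-C_0.$$
On the $j$-dimensional space of measures on the first $j$ points, (4) and Jensen's inequality give
$$\int\log\langle\omega\rangle\,d\pi_{y,f_1}\le\log(1/\rho_j)+C_0.$$
The constant $C_0$ does not depend on $j$ or $k$, provided $\rho_j\le1$. By (7), we can take $j=\lfloor c_2k\rfloor$ with $c_2$ so small that $\log(\rho_j/\rho_k)\ge2C_0+1$. The assumption $\varepsilon\le c$ makes $n$ large and $\tau/n$ small, so $\rho_j\le1$ and (6) applies below.

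Intersect both subspaces with $V_{\lceil j/2\rceil}$. Their dimensions remain at least $cn$, and (5) bounds the remainder term by $Cn^{-\beta/d}$. Apply (6) to the first subspace, and apply it to the second with $f_1,f_2$ interchanged:
$$\tilde b+\kappa\big(\log(1/\rho_k)-C_0\big)\le C\varepsilon,\qquad-\tilde b-\kappa\big(\log(1/\rho_j)+C_0\big)\le C\varepsilon.$$
Adding gives $\kappa\le C\varepsilon$. The same two inequalities and (7) then give $|\tilde b|\le C\varepsilon T$.

**General models.** We test with wave packets. Localized Fourier coefficients are used for a related purpose in [QBL].

Let $\eta$ be a small constant. Until $\eta$ is fixed, constants do not depend on it. Since $\varepsilon\le c$, we may assume that $h$ is small in terms of $\eta$. Put
$$\delta=\max\big\{|\tilde b(u)+\kappa\log\Lambda|:\ |u|=1,\ \Lambda\in\{\eta/h,\ \eta/(2h)\}\big\}.$$
Then $|\kappa|+\operatorname{osc}\tilde b\le C\delta$, so $\operatorname{Lip}\tilde b\le C\delta$ by (M2). Fix a maximizing pair $(u,\Lambda)$, and choose the labels so that $\tilde b(u)+\kappa\log\Lambda=\delta$. With
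$$\varrho=\langle\omega\rangle/\Lambda,\qquad D(\omega)=\big|\omega/|\omega|-u\big|+|\log\varrho|,$$
we have
$$\log(f_1/f_2)\ge\delta-C\delta D-C\langle\omega\rangle^{-\beta}.\tag{8}$$

Fix a smooth bump $\chi$. Let $\varphi$ range over the span of at least $c(\eta\Lambda)^d$ translates of $\chi(\eta\Lambda\,\cdot)$ with disjoint supports in $\Omega$. Define $\psi$ by
$$\hat\psi(\omega)=\varrho^{2m}\hat\varphi(\omega-\Lambda u).$$
This is a differential operator applied to a modulation of $\varphi$, so $\psi$ is supported in $\Omega$.

Normalize so that $\int|\hat\varphi|^2=1$. Disjointness of the supports and Plancherel's theorem give
$$\int|\omega/\Lambda-u|^k\,|\hat\varphi(\omega-\Lambda u)|^2d\omega\le C_k\eta^k\qquad(k\ge1).$$
For $\Lambda\ge1/\eta$ we also have
$$|\varrho-1|\le|\omega/\Lambda-u|+\eta,\qquad\big|\omega/|\omega|-u\big|\le2|\omega/\Lambda-u|,\qquad\varrho|\log\varrho|\le(1+\varrho)|\varrho-1|.$$
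It follows that, for $0\le t\le m$,
$$\int|\hat\psi|^2\varrho^{-2t}=1+O(\eta),\qquad\int D\,|\hat\psi|^2\varrho^{-2t}\le C\eta.$$

Let $y=y_\psi$. By Lemma 5(c), for $s_--\alpha\le t\le m$,
$$\int|\hat\psi-\hat y|^2\varrho^{-2t}\le C(\Lambda h)^{2t}\le C\eta.$$
Since $D\le C(\varrho^{2\alpha}+\varrho^{-2\alpha})$, for small $\eta$ we conclude that
$$y\ne0,\qquad\int D\,d\pi_{y,f_2}\le C\eta,\qquad\int\langle\omega\rangle^{-\beta}d\pi_{y,f_2}\le C\Lambda^{-\beta}.$$
The map $\varphi\mapsto y$ is therefore injective. Applying (6) and (8) to its range gives
$$\delta(1-C\eta)\le C\Lambda^{-\beta}+C\sqrt{\tau/(\eta\Lambda)^d}.$$
Fix $\eta$ with $C\eta\le1/2$. Then $\delta\le C\varepsilon$. Since $0\le\log\Lambda\le T$, this proves (1). ∎

## 5. Kriging errors have little low-frequency energy

Let $\Pi_f$ and $\Pi_\theta$ be the orthogonal projections onto $V$ in $\|\cdot\|_f$ and $\|\cdot\|_\theta$. Then $\hat Z(\ell)=Z(\Pi_f\ell)$ and $\hat Z_\theta(\ell)=Z(\Pi_\theta\ell)$. Put $\mu=\ell-\Pi_f\ell$, so that $\sigma(\ell)=\|\mu\|_f$.

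**Lemma 7.** If $h\le c$, then $\|\mu\|_{-s-\beta}\le Ch^\gamma\|\mu\|_f$.

The proof combines duality with a perturbation of the domain, in the spirit of Savaré [Sa].

*Proof.* We may assume $\beta\le1$ and work with real functions. Let $\|\varphi\|_{H^{s+\beta}}\le1$. Let $H_\Omega$ be the space of elements of $H^{-s}$ supported in $\Omega$. Choose $\zeta\in H_\Omega$ with $\langle y,\zeta\rangle_f=y(\varphi)$ for all $y\in H_\Omega$. Then $\|\zeta\|_f\le C$. Since $\mu\in H_\Omega$ and $\mu\perp V$,
$$|\mu(\varphi)|\le\|\mu\|_f\operatorname{dist}_f(\zeta,V).$$
It suffices to bound this distance by $Ch^{\beta/4}$.

Let $f_*=fe^{-r}$, which decreases along rays. Define $\varphi_*$ by adding to $\varphi$ the function $\int e^{i\omega\cdot x}\overline{\hat\zeta}\,(f_*-f)\,d\omega$. Then $\langle y,\zeta\rangle_{f_*}=y(\varphi_*)$ on $H_\Omega$. Since $|f_*-f|\le C\langle\omega\rangle^{-2s-\beta}$, we have $\|\varphi_*\|_{H^{s+\beta}}\le C$.

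Fix a smooth probability density $k$ supported in $\Omega$. For $0<t\le1/2$, set
$$S_t\varphi(x)=\int\varphi((1-t)x+tz)\,k(z)\,dz,\qquad\zeta_t(\varphi)=\zeta(S_t\varphi).$$
By convexity, $\zeta_t$ is supported in $\Omega$. Its Fourier transform is $\hat\zeta((1-t)\omega)\hat k(t\omega)$. The decay of $\hat k$, the bound $|\hat k|\le1$ and the monotonicity of $f_*$ give
$$\|\zeta_t\|_2\le Ct^{-s},\qquad\|\zeta_t\|_{f_*}^2\le(1-t)^{-d}\|\zeta\|_{f_*}^2.$$

Let $\chi$ be a smooth cutoff equal to 1 near $\Omega$. Then
$$\|\chi(\varphi_*-S_t\varphi_*)\|_{H^s}\le Ct^\beta\|\varphi_*\|_{H^{s+\beta}}.$$
This is clear for $\beta=0$, follows for $\beta=1$ by differentiating in $t$, and follows in between by interpolation. Hence
$$\|\zeta_t-\zeta\|_{f_*}^2=\|\zeta_t\|_{f_*}^2-\|\zeta\|_{f_*}^2+2\zeta(\varphi_*-S_t\varphi_*)\le Ct^\beta.$$
Lemma 5(c), applied to $\zeta_t$, gives $\operatorname{dist}_f(\zeta,V)\le Ct^{\beta/2}+C(h/t)^s$. Take $t=\sqrt h$ and use $s>1/2$. ∎

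## 6. Proofs of Theorem 2 and Corollary 3

We use a standard consequence of the Dudley and Borell–TIS inequalities [AT], as in [WTW].

**(G)** Let $G_z$ be a centred Gaussian process indexed by a subset of a ball of radius $C$ in a Euclidean space of fixed dimension. If $\|G_z\|_{L^2}\le v$ and $\|G_z-G_{z'}\|_{L^2}\le C|z-z'|^\alpha$, then $E\sup G_z^2\le Cv^2\log(e+1/v)$.

We also need
$$\|\delta_x-\delta_{x'}\|_{f'}\le C|x-x'|^\alpha\quad(f'\in\mathcal F),\qquad\sigma(x)\ge c\operatorname{dist}(x,X)^\nu.\tag{9}$$
The first bound is immediate from the Fourier integral. For the second, test $\mu_x=\delta_x-\Pi_f\delta_x$ on a bump of height 1 and radius $\operatorname{dist}(x,X)$ centred at $x$. The bump has $H^s$ norm at most $C\operatorname{dist}(x,X)^{-\nu}$.

### Comparison of spectra

Let $\Theta_*$ be the deterministic set of all $\theta$ satisfying the bounds in (1). Since $\varepsilon T\le c$, the vector $z(\theta)=(a,\vartheta,T(s_\theta-s))$ is bounded on $\Theta_*$. Put
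$$w(\omega)=(1+q\langle\omega\rangle)^\alpha.$$
We have $\log\langle\omega\rangle\le T+\alpha^{-1}\log w$. So for $\theta\in\Theta_*$, the leading tails of $\log f_\theta$ and $\log f$ differ by at most $C\varepsilon(T+\log w)$. As $\varepsilon T$ is small, this and (M1) give, for $\theta,\theta'\in\Theta_*$,
$$\frac cw\le\frac{f_\theta}f\le Cw^{1/2},\qquad\Big|\frac{f_\theta}f-1\Big|\le C\big(\varepsilon Tw+\langle\omega\rangle^{-\beta}\big),\qquad\frac{|f_\theta-f_{\theta'}|}f\le Cw\,|z(\theta)-z(\theta')|.\tag{10}$$
For $y\in V$, (4) and (10) give
$$\int w^2|\hat y|^2f\le C\|y\|_f^2,\qquad\|y\|_\theta\asymp\|y\|_f.\tag{11}$$
The lower bound for $\|y\|_\theta$ uses $\|y\|_f^4\le\int w^{-1}|\hat y|^2f\cdot\int w|\hat y|^2f$.

### Proof of (a)

We have $\hat Z_\theta(\ell)-\hat Z(\ell)=Z(v_\theta)$, where $v_\theta=\Pi_\theta\mu\in V$. Since $\mu\perp_fV$,
$$\|v_\theta\|_\theta^2=\langle\mu,v_\theta\rangle_\theta=\int\hat\mu\,\overline{\hat v_\theta}\,(f_\theta-f).$$
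Use (10) and Cauchy–Schwarz, placing the weight $w$ on $v_\theta$. By (11) and Lemma 7,
$$\|v_\theta\|_f\le C\mathcal R(\mu),\qquad\mathcal R(\mu):=\varepsilon T\|\mu\|_f+\|\mu\|_{-s-\beta}\le C\Delta\|\mu\|_f.\tag{12}$$

Similarly, $\mu-v_{\theta'}\perp_{\theta'}V$. So for $y\in V$,
$$\langle v_\theta-v_{\theta'},y\rangle_\theta=\int(\hat\mu-\hat v_{\theta'})\,\overline{\hat y}\,(f_\theta-f_{\theta'}).$$
Taking $y=v_\theta-v_{\theta'}$ gives
$$\|v_\theta-v_{\theta'}\|_f\le C|z(\theta)-z(\theta')|\,\|\mu\|_f.\tag{13}$$

The case $\mu=0$ is trivial. Otherwise, apply (G) to $Z(v_\theta)/\|\mu\|_f$:
$$E\sup_{\theta\in\Theta_*}Z(v_\theta)^2\le C\mathcal R(\mu)^2\log\Big(e+\frac{\|\mu\|_f}{\mathcal R(\mu)}\Big)\le C\Delta^2\log(1/\Delta)\,\sigma^2(\ell).\tag{14}$$
On $\mathcal A$ we have $\hat\theta\in\Theta_*$, so the supremum accounts for using the same data to fit and to predict. The oracle error $Z(\mu)$ is centred and independent of $Y$, and $P(\mathcal A)\ge1/2$. This proves (a).

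### Proof of (b)

We first show that
$$\int w^2|\hat\mu_x|^2f\le C\big(\sigma^2(x)+q^{2\nu}\big).\tag{15}$$
Let $R=R_0/q$ and $y=\Pi_f\delta_x$. On $|\omega|\le R$, the weight $w$ is bounded. On $|\omega|>R$, the measure $\delta_x$ contributes at most $Cq^{2\nu}$. By (3) with $t=s-\alpha$, the measure $y$ contributes there at most
$$Cq^{2s}\int_{|\omega|\le R}|\hat y|^2\le Cq^{2s}\int_{|\omega|\le R}(1+|\hat\mu_x|^2)\le C\big(q^{2\nu}+\sigma^2(x)\big).$$
This proves (15).

Let $\mu_{\theta,x}=\delta_x-\Pi_\theta\delta_x=\mu_x-v_{\theta,x}$. For $\theta\in\Theta_*$, (10)–(12) and (15) give
$$\big\|\hat\mu_{\theta,x}\sqrt{f_\theta}-\hat\mu_x\sqrt f\big\|_2\le\|v_{\theta,x}\|_\theta+\big\|\hat\mu_x(\sqrt{f_\theta}-\sqrt f)\big\|_2\le C\Delta\big(\sigma(x)+q^\nu\big).\tag{16}$$
The left side is at least $|\sigma_\theta(x)-\sigma(x)|$. If $\operatorname{dist}(x,X)\ge q$, then $q^\nu\le C\sigma(x)$ by (9). This proves (b).

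### Proof of (c)

The fitted and true conditional laws are in general mutually singular, so we compare them by a coupling.

Let $L=\log(1/h)$ and $\bar\sigma=\max_\Omega\sigma$. By (9), $\bar\sigma\ge ch^\nu\ge cq^\nu$. Using one Hermitian white noise $\mathcal W$, realize the true and fitted error fields as
$$e(x)=\int\hat\mu_x\sqrt f\,d\mathcal W,\qquad e_\theta(x)=\int\hat\mu_{\theta,x}\sqrt{f_\theta}\,d\mathcal W.$$
Projections are contractions, so by (9) both fields satisfy the increment condition in (G). Since $\log(1/(\Delta\bar\sigma))\le CL$, (16) gives
$$\sup_{\theta\in\Theta_*}E\|e_\theta-e\|_\infty\le C\Delta\sqrt L\,\bar\sigma.\tag{17}$$
Next apply (G) jointly in $(\theta,x)$. The increments are controlled by (13), and by (12) with $\ell=\delta_x-\delta_{x'}$. This gives
$$E\sup_{\theta\in\Theta_*}\|\hat Z_\theta-\hat Z\|_\infty\le C\Delta\sqrt L\,\bar\sigma.\tag{18}$$

Choose a net in $\Omega$ with at most $h^{-C}$ points. Make it contain a maximizer of $\sigma$, and make it so fine that increments of $e$ within one mesh width have standard deviation at most $h\bar\sigma$. Let $S_*$ be the maximum of $|e|/\bar\sigma$ over the net. Applying (G) to these increments gives
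$$E\big|\|e\|_\infty/\bar\sigma-S_*\big|\le Ch\sqrt L.\tag{19}$$

Nazarov's inequality [CCK] states that the maximum of $J$ centred jointly Gaussian variables, each with standard deviation at least $v$, falls in a given interval of length $\delta$ with probability at most $(\delta/v)(\sqrt{2\log J}+2)$. We deduce that
$$\sup_tP(t<S_*\le t+\delta)\le C\sqrt{\delta L}+h.\tag{20}$$
To see this, put $t_0=\sqrt{\delta L}$.

- One coordinate of $e/\bar\sigma$ has variance 1, so $P(S_*\le t_0)\le t_0$.
- By a union bound, the coordinates with standard deviation below $t_0/(C\sqrt L)$ all lie in $[-t_0,t_0]$ with probability at least $1-h$.
- Outside these two exceptional events, $S_*$ is the maximum of the remaining coordinates and their negatives. For that maximum Nazarov's bound is $C\delta L/t_0=Ct_0$.

Suppose now that $E|S-S_*|\le\eta$. By (20) and Markov's inequality, the distribution functions of $S$ and $S_*$ differ by at most
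$$\inf_{\delta>0}\big(\eta/\delta+C\sqrt{\delta L}+h\big)\le C(\eta L)^{1/3}+h.\tag{21}$$

We apply (21) twice. First take $S=\|e_\theta\|_\infty/\bar\sigma$, for a fixed $\theta\in\Theta_*$. By (17) and (19), the bound is $C\Delta^{1/3}\sqrt L$, uniformly in $\theta$. By (20), the jumps of the distribution function of $S$ are at most of that order too. Hence
$$\big|P(S_*\le Q_\theta(p)/\bar\sigma)-p\big|\le C\Delta^{1/3}\sqrt L\qquad(\theta\in\Theta_*,\ 0<p<1).$$

Second, condition on $Y$. The field $Z-\hat Z$ is independent of $Y$ and has the law of $e$. So take
$$S=\|e-(\hat Z_{\hat\theta}-\hat Z)\|_\infty/\bar\sigma,\qquad\eta=Ch\sqrt L+\|\hat Z_{\hat\theta}-\hat Z\|_\infty/\bar\sigma.$$
By (18) and Jensen's inequality, the integral of the bound (21) over $\mathcal A$ is at most $C\Delta^{1/3}\sqrt L$. Combining the two comparisons and adding $P(\mathcal A^c)$ proves (c). ∎

### Proof of Corollary 3

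The hypotheses give $cn/\log n\le N\le Cn$ and $T\le C\log n$. Hence
$$c/n\le(\varepsilon T)^2\le C(\log n)^Cn^{-\min(1,2\beta/d)},$$
which proves the first assertion. By (14), the integrated excess risk on $\mathcal A$ is at most
$$C\log n\int_\Omega\big(\varepsilon^2T^2\sigma^2(x)+\|\mu_x\|_{-s-\beta}^2\big)dx.$$

Fix $\omega$, and let $\chi$ be a smooth cutoff equal to 1 on $\Omega$. On $\Omega$, the function $x\mapsto\hat\mu_x(\omega)$ is the error of kriging interpolation of $\chi(x)e^{i\omega\cdot x}$. Interpolation is an orthogonal projection in a norm equivalent to that of $H^s$. So this error has $H^s$ norm at most $C\langle\omega\rangle^s$, and it vanishes on $X$.

By Lemma 5(c) and duality, its $L^2(\Omega)$ norm is at most $Ch^s\langle\omega\rangle^s$. Splitting at $|\omega|=1/h$ gives
$$\int_\Omega\|\mu_x\|_{-s-\beta}^2dx\le Ch^{2s}\int_{|\omega|\le1/h}\langle\omega\rangle^{-2\beta}d\omega+Ch^{2\beta}\int_\Omega\sigma^2.$$
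The first term is at most $Ch^{2\nu+\min(d,2\beta)}\log(1/h)$. Half of the volume of $\Omega$ lies at distance at least $cn^{-1/d}$ from $X$, so $\int_\Omega\sigma^2\ge cn^{-2\nu/d}$ by (9). This gives the claimed bound on $\mathcal A$.

Finally, the predictors do not depend on $a$. By (3), the covariance matrix of any density in $\mathcal F$ has smallest eigenvalue at least $n^{-C}$. Thus $|\hat Z_\theta(x)|+|\hat Z(x)|\le n^C|Y|$ for all $\theta$ and $x$, with an exponent independent of $K$. For large $K$, Cauchy–Schwarz makes the contribution of $\mathcal A^c$ negligible. ∎

## 7. Proof of Theorem 4

Three nearly collinear points give a noisy observation of a derivative. We arrange that the noise level matters for prediction but cannot be learned from the data.

**Construction.** Let $G=\Omega\cap k^{-1}\mathbb Z^2$ and $n=|G|+2$, with $k\to\infty$. Under $P_0$, put
$$U=(Z|_G,\partial_1Z(0)),\qquad v^2=\operatorname{Var}(\partial_2Z(0)\mid U).$$
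Let $\chi$ be a bump supported in the open unit ball with $\chi(0)=1$. The function $z\mapsto z_2\chi(kz)$ is annihilated by the functionals defining $U$. Its derivative $\partial_2$ at the origin is 1, and its $H^{5/2}$ norm is at most $Ck^{1/2}$. Therefore $ck^{-1/2}\le v\le C$.

Scaling the spectral integral gives
$$\|Z(z)-Z(0)-z\cdot\nabla Z(0)\|_{L^2(P_i)}\le C|z|^{3/2}\qquad(i=0,1).\tag{22}$$
Let $x=(0,t)$ with $t=c_1/k$, where $c_1<1/2$ is so small that $Ct^{3/2}\le tv/3$. Let $S$ be the standardized residual of $\partial_2Z(0)$ given $U$. Under $P_0$, (22) gives
$$Z(x)=E_0[Z(x)\mid U]+AS+A'\xi',\qquad A\ge2tv/3,\quad|A'|\le A/2,\tag{23}$$
where $S,\xi'$ are independent standard normal variables, independent of $U$.

Let $\rho=e^{-T_n}$, and set
$$p_0=(0,\rho^{3/2}/v),\qquad p_\pm=p_0\pm(\rho,0),\qquad X=G\cup\{p_+,p_-\}.$$
This design and the point $x$ have the stated geometry. The data are equivalent to $Z|_G$ together with
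$$D_1=\frac{Z(p_+)-Z(p_-)}{2\rho},\qquad D_2=\frac{Z(p_+)+Z(p_-)-2Z(0)}{2\rho^{3/2}}.$$

**Reduction to an ideal experiment.** Call a quantity *negligible* if it is smaller than every power of $1/n$. Put
$$\mathcal N=\frac{Z(p_+)+Z(p_-)-2Z(p_0)}{2\rho^{3/2}}.$$
By (22), up to errors that are negligible in $L^2$ under both laws,
$$D_1=\partial_1Z(0),\qquad D_2=\partial_2Z(0)/v+\mathcal N.$$
By dominated convergence,
$$\operatorname{Var}_i\mathcal N=\rho^{2\nu_i-3}\int(1-\cos\omega_1)^2(\rho^2+|\omega|^2)^{-\nu_i-1}d\omega\longrightarrow a_i^2,\qquad a_1=a_0/e>0.$$

Let $\mathbf R=(Z|_G,\nabla Z(0),Z(x))$. The covariance of $\mathcal N$ with any entry of $\mathbf R$ is at most
$$C\rho^{-3/2}\int(\rho|\omega|)^{7/4}\langle\omega\rangle^{-4}d\omega=C\rho^{1/4}$$
in absolute value, which is negligible.

The functionals defining $\mathbf R$ have a dual system of bumps, and bumps times coordinates, at scale $t$. Their $H^{5/2}$ norms are polynomial in $n$. Hence the smallest eigenvalue of $\operatorname{Cov}_0\mathbf R$ is at least $n^{-C}$.

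A combination $y$ of these functionals with unit coefficient vector has $|\hat y|\le C\sqrt n\langle\omega\rangle$. So, for large $C'$, frequencies above $n^{C'}$ contribute at most $n^{-1}\operatorname{Var}_0Z(y)$ under either law. Below that frequency, the ratio of the two spectral densities is $1+O(\log n/T_n)$. All eigenvalues of $\operatorname{Cov}_1\mathbf R$ relative to $\operatorname{Cov}_0\mathbf R$ are therefore $1+o(n^{-1/2})$.

Define the ideal law $P_i^*$ of $(Z|_G,D_1,D_2,Z(x))$ as follows. Draw $\mathbf R$ from $P_0$, and set
$$D_1=\partial_1Z(0),\qquad D_2=\partial_2Z(0)/v+a_i\xi,$$
with $\xi$ an independent standard normal variable. Let $\Gamma_i$ and $\Gamma_i^*$ be the real and ideal covariance matrices of this vector. The estimates above show that
$$\big\|(\Gamma_i^*)^{-1/2}\,\Gamma_i\,(\Gamma_i^*)^{-1/2}-I\big\|_{\mathrm{Frobenius}}\to0.$$
Indeed, they give the corresponding statement for the vector $(\mathbf R,\mathcal N)$. Taking a linear image does not increase this norm. The negligible errors do not matter, because $\Gamma_i^*\succeq n^{-C}I$.

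Consequently $P_i$ and $P_i^*$ are $o(1)$ apart in total variation on this vector. The variances of all its linear combinations agree up to a uniform factor $1+o(1)$.

**The two-point argument.** In the ideal experiment, a linear change of variables that does not depend on $i$ turns the data into $(U,W)$, where $W=S+a_i\xi$. The law of $U$ does not depend on $i$, and $W\sim N(0,1+a_i^2)$ is independent of $U$. By (23), the best predictor of $Z(x)$ is
$$m_i=E_0[Z(x)\mid U]+\frac{AW}{1+a_i^2},$$
and its mean squared error is at most $2A^2$.

On $\{1\le|W|\le2\}$ we have $|m_0-m_1|\ge2cA$, and both densities of $W$ are bounded below. So every predictor $\psi$ satisfies
$$P_0^*(|\psi-m_0|\ge cA)+P_1^*(|\psi-m_1|\ge cA)\ge c.$$
By the total variation bound, the same holds for $P_0,P_1$ with a smaller constant.

By the comparison of variances, $\sigma_i^2(x)\le3A^2$. For the same reason, $m_i$, viewed as a linear function of the real data, has mean squared error $(1+o(1))\sigma_i^2(x)$ under $P_i$. Orthogonality then gives $E_i(m_i-\hat Z_i(x))^2=o(A^2)$. We may therefore replace $m_i$ by $\hat Z_i(x)$, again reducing $c$. This proves the theorem. ∎
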